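# Fair Allocation of Mixed Goods: Tight Bounds in the Number of Divisible Types

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider allocating divisible and indivisible goods to $n$ agents with binary valuations so as to minimize a symmetric strictly convex function of the utilities. Kawase, Nishimura, and Sumita proved that this problem is NP-hard, and that it is solvable in polynomial time if all divisible goods are identical. We determine how its complexity depends on the number $k$ of types of divisible goods, with no restriction on the indivisible goods. For separable objectives, including Nash welfare and leximin, we give an exact algorithm running in time $2^{O(k\log k)}\cdot\mathrm{poly}$. Under the Exponential Time Hypothesis, no objective admits time $2^{o(k\log k)}\cdot\mathrm{poly}$. For arbitrary objectives, we give a polynomial-time algorithm for every fixed $k$, and we show that $\Theta_k(n^k)$ evaluations of the objective are necessary and sufficient.

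## 1 Introduction

An estate or a shared workload often contains some items that can be split and others that cannot. Dividing such a mixture fairly is an active topic in fair division [5].

We study the following model. There is a set $N=[n]$ of agents and a set $E=M\cup C$ of goods, where the goods in $M$ are indivisible and those in $C$ are divisible. Each agent values each good at $0$ or $1$, and she *desires* the goods of value $1$. Every good is desired by someone. An *allocation* distributes every good completely among agents who desire it, without splitting goods of $M$. The utility $z_i$ of agent $i$ is the total amount she receives. For a symmetric strictly convex function $\Phi\colon\mathbb R^N\to\mathbb R$, an allocation is *$\Phi$-fair* if it minimizes $\Phi(z)$.

If $M$ or $C$ is empty, the problem can be solved in polynomial time [2, 3]. For mixed goods, Kawase, Nishimura, and Sumita [1] proved NP-hardness and gave a polynomial-time algorithm for identical divisible goods.

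Say that two divisible goods have the same *type* if the same agents desire them, and let $k$ be the number of types. The algorithm of [1] treats $k=1$, while its hardness proof uses unboundedly many types. We are not aware of an earlier polynomial-time algorithm even for $k=2$.

### 1.1 Our contribution

We write $\mathrm{poly}$ for a polynomial in the input size whose degree does not depend on $k$, and $k^{O(k)}$ for $2^{O(k\log(k+1))}$. Let $\mathcal G$ be the set of rationals in $[0,|E|]$ with denominator at most $n$.

First, we show that the problem is fixed-parameter tractable for separable objectives.

**Theorem 1.1.** *Let $\Phi(z)=\sum_i\phi(z_i)$, where $\phi$ is strictly convex and its values on $\mathcal G$ are rationals given in the input. A $\Phi$-fair allocation can be found in time $k^{O(k)}\cdot\mathrm{poly}$. So can an exact maximum Nash welfare (MNW), inc-max (leximin), or dec-min allocation.*

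The running time is thus polynomial for $k=O(\log n/\log\log n)$. The dependence on $k$ is optimal under the Exponential Time Hypothesis (ETH).

**Theorem 1.2.** *Fix any symmetric strictly convex $\Phi$ (one function for each $n$). Unless ETH fails, a $\Phi$-fair allocation cannot be found in time $2^{o(k\log k)}\cdot\mathrm{poly}$. The same holds for MNW, inc-max, dec-min, and optimal egalitarian allocations.*

Next, we drop separability. The case $k=1$ of the following theorem recovers the algorithmic theorem of [1].

**Theorem 1.3.** *In time $k^{O(k)}n^k\cdot\mathrm{poly}$ one can compute a list of $k^{O(k)}n^k$ allocations that contains a $\Phi$-fair allocation for every symmetric strictly convex $\Phi$.*

The exponent $k$ is exact, and separability cannot be removed from Theorem 1.1.

**Theorem 1.4.** *For all $k\ge1$ and $m\ge3$, there is an instance with $k$ types and $n=2mk$ agents on which every deterministic algorithm needs, in the worst case, at least $(\frac n{2k}-1)^k-1$ evaluations of $\Phi$ to find a $\Phi$-fair allocation. If $\Phi$ is given by an explicit formula, the problem is W[1]-hard in $k$, and under ETH it has no algorithm with running time $f(k)\cdot(\text{input size})^{o(k)}$.*

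Finally, bounding the number of agents per divisible good does not help. The reduction of [1] uses eight, and Proposition 6.3 shows that two suffice.

### 1.2 Related work

The closest work is [1], and we refer to the statement numbers of its 2023 arXiv version. We use its decomposition theorem (Theorem 3.1 below). Our role counts generalize the two counts enumerated by its algorithm, and our use of a two-valued target vector follows its hardness proof.

Li, Liu, Lu, and Tao [4] treat one divisible good that all agents value equally. Nguyen and Elbassioni [6] study few item types for indivisible goods with general additive valuations.

Several of our techniques have precedents. Acyclic supports of fractional assignments are used by Lenstra, Shmoys, and Tardos [7]. Bredereck et al. [9] handle piecewise linear convex functions in programs with few integer variables. Our ETH reduction borrows logarithmic packing and the guessing of multiplicities from Cygan, Pachocki, and Socała [10], and the encoding of assignments in the digits of weights from Socała [11].

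### 1.3 Organization

Sections 2 and 3 collect definitions and known tools. Section 4 describes fair allocations by $O(k)$ numbers. Section 5 gives the algorithms, and Section 6 gives the lower bounds.

## 2 Preliminaries

We write $x(X)=\sum_{i\in X}x_i$, and $\chi_i$ denotes a unit vector. A good desired by only one agent is *private*. We use four standard criteria:

- An *MNW* allocation maximizes the number of positive utilities and then their product.
- An *optimal egalitarian* allocation maximizes the smallest utility.
- An *inc-max* allocation maximizes the smallest utility, then the second smallest, and so on.
- A *dec-min* allocation minimizes the largest utility, then the second largest, and so on.

The *profile* of a vector is the multiset of its entries, and the profile of an allocation is that of its utility vector. We write $z'\preceq z$ if $z'$ is a convex combination of permutations of $z$. We write $z'\prec z$ if, in addition, the profiles differ.

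If $z'\prec z$, then up to a permutation $z'$ arises from $z$ by finitely many equalizing transfers between two entries [12]. Hence $\Phi(z')<\Phi(z)$, and a utility vector $z'$ is also strictly better than $z$ for MNW, inc-max, and dec-min. Replacing some entries by their average gives $z'\preceq z$.

**Lemma 2.1.** *Suppose that $z'$ arises from $z$ by replacing some entries, each equal to $a$ or $b$, by numbers in $[a,b]$ with the same sum, at least one of which lies in $(a,b)$. Then $z'\prec z$.*

*Proof.* Slice the cube with side $[a,b]$ by the hyperplane with the given sum. The vertices of the slice are the permutations of the old entries. ∎

An allocation with utility vector $z$ is *minimal* if no allocation has a utility vector $z'\prec z$. Every $\Phi$-fair allocation is minimal. Every utility vector $z$ has a minimal one $z'\preceq z$, obtained by minimizing the square-sum over a compact set.

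**Lemma 2.2.** *All utilities of a minimal allocation lie in $\mathcal G$.*

*Proof.* Agents who share a divisible good have equal utility, since otherwise a small transfer contradicts minimality. Hence the agents with any given utility hold an integer total. ∎

It follows that MNW, inc-max, and dec-min allocations exist, are minimal, and have utilities in $\mathcal G$.

**Lemma 2.3.** *Suppose that some allocation has the profile $z^\circ$ with $f$ entries $b$ and $n-f$ entries $a<b$, where $0<f<n$. Suppose also that in every allocation some $f$ agents have total utility at least $fb$. Then every minimal allocation has profile $z^\circ$.*

*Proof.* Given a utility vector $z$, average it over those $f$ agents and over the others. The two averages are at least $b$ and at most $a$, respectively. Either the result is $z^\circ$, or Lemma 2.1 applies. Thus $z^\circ\preceq z$. ∎

## 3 Canonical Partition and M-convex Sets

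**Theorem 3.1** ([1, Theorem 3.13, Lemma 4.11, Theorem 4.12]). *One can compute in polynomial time partitions $(N_j)$ of $N$ and $(E_j)$ of $E$, and integers $0\le\beta_j\le|E|$, with the following properties. Divisible goods of the same type lie in the same part $E_j$. For every symmetric strictly convex $\Phi$, every $\Phi$-fair allocation gives $E_j$ entirely to $N_j$ and satisfies $\beta_j-1\le z_i\le\beta_j$ for $i\in N_j$.*

We call the subinstance $(N_j,E_j)$ a *block*; the set $E_j$ may be empty. An allocation of a block is *regular* if it is minimal for the block and its utilities lie in $[\beta_j-1,\beta_j]$. A $\Phi$-fair allocation is regular on every block. In a block without divisible goods, all allocations with utilities in this interval have the same profile, and one is found by a flow computation.

An *M-convex set* on a finite set $R$ has the form
$$U=\{u\in\mathbb Z^R: u(R)=\rho(R),\ u(X)\le\rho(X)\ (\forall X\subseteq R)\},$$
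where $\rho$ is integer-valued and submodular with $\rho(\emptyset)=0$. A set $X$ is *tight* for $u$ if $u(X)=\rho(X)$.

**Proposition 3.2** ([13, 14]). *Let $U$ be as above and $u\in U$.*

1. *We have $\rho(X)=\max_{x\in U}x(X)$. The tight sets for $u$ are closed under union and intersection.*
2. *If $X$ is not tight for $u$, then $u+\chi_r-\chi_{r'}\in U$ for some $r\in X$ and $r'\notin X$.*
3. *A nonempty intersection of $U$ with an integer box is M-convex. So is the aggregation $\{(x(A))_{A\in\mathcal P}:x\in U\}$ along a partition $\mathcal P$ of $R$.*

We also use Rado's theorem: sets $A_1,\dots,A_p$ in a matroid have an independent system of distinct representatives if and only if every union of $h$ of them has rank at least $h$. Such a system can be found by matroid intersection [15].

**Theorem 3.3** (Kannan [8]). *An integer linear program with $d$ variables and encoding length $L$ can be solved in time $d^{O(d)}L^{O(1)}$.*

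## 4 Structure of Regular Allocations

Fix a block that contains divisible goods. In this section, $N$, $n$, $M$, $k$, and $\beta\ge1$ refer to this block. Let $s_c$ be the number of goods of type $c\in[k]$.

### 4.1 Slots and patterns

Give each agent $\beta$ *slots* of unit capacity: one *top* slot and $\beta-1$ *lower* slots. A set of slots is *free* if $M$ can be matched bijectively to its complement, each good going to an agent who desires it. The free sets are the bases of the dual of a transversal matroid. This matroid has rank $\beta n-|M|$, and its rank function $\mathrm{rk}$ is computable by bipartite matching.

A *role* $r$ is a set $H_r\subseteq[k]$ together with a kind, top or lower. A slot is *eligible* for $r$ if it has that kind and its owner desires all types in $H_r$. A *pattern* is a set $R$ consisting of:

- the *empty* role $o=(\emptyset,\text{top})$;
- the *pure* roles $c^+=(\{c\},\text{top})$ and $c^-=(\{c\},\text{lower})$ for all $c\in[k]$;
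- some *mixed* roles, with $|H_r|\ge2$.

We require that the graph $G_R$ on $R\cup[k]$ with edges $rc$ for $c\in H_r$ is a forest.

If there are $p$ mixed roles, they have between $2p$ and $p+k-1$ edges in total. So there are at most $k-1$ mixed roles, with at most $2k-2$ edges. Hence $|R|\le3k$, and the patterns can be enumerated in time $k^{O(k)}$.

For $X\subseteq R$, let $\rho(X)$ be the rank of the set of slots eligible for some role in $X$. This function is monotone and submodular. Put
$$U_R=\{u\in\mathbb Z_{\ge0}^R: u(R)=\beta n-|M|,\ u(X)\le\rho(X)\ (\forall X\subseteq R)\}.$$
If $U_R$ is nonempty, it is the M-convex set of $\rho$. By Rado's theorem, $u\in U_R$ if and only if the slots of some free set can be given eligible roles, with $u_r$ slots in role $r$.

A *solution* for $R$ is a pair $(u,y)$, where $u\in U_R$ and $y\ge0$ is a vector on the edges of $G_R$, such that, with $\sigma_r=\sum_c y_{rc}$,
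$$\sum_r y_{rc}=s_c\quad(c\in[k]),\qquad \sigma_r=u_r\quad(r\text{ lower}),\qquad \sigma_r\le u_r\quad(r\text{ top}).\tag{1}$$
Its *profile* has $u_r$ entries $\beta-1+\sigma_r/u_r$ for each top role $r$. The rest of its $n$ entries equal $\beta$.

**Lemma 4.1.** *From a solution one can compute in polynomial time an allocation with the same profile.*

*Proof.* Find a free set with $u_r$ slots in each role $r$, and match $M$ to its complement. Put the amount $y_{rc}/u_r$ of type $c$ into every slot of role $r$. By (1), all goods are allocated and all lower slots are full. ∎

**Lemma 4.2.** *For every regular allocation there are a pattern $R$ and a solution $(u,y)$ with the same profile such that:*

1. *$u_r=1$ for every mixed role $r$;*
2. *every component $K\ne\{o\}$ of $G_R$ has a level $t_K\in(0,1]$, with denominator at most $n$, such that $\sigma_r=t_Ku_r$ for all top roles $r\in K$;*
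3. *$n!\,y$ is integral.*

*Proof.* Fill the slots of each agent from the bottom, starting with her indivisible goods. Her utility lies in $[\beta-1,\beta]$, so everything fits and her lower slots are full. The slots without an indivisible good form a free set.

Consider all ways of distributing the types among these slots that preserve the load of each slot and use only desired types. They form a nonempty transportation polytope. Choose a vertex of it; its support is a forest. Give each slot of the free set the role consisting of its kind and the types it contains. Two slots in the same mixed role would form a cycle. Thus the roles extend to a pattern satisfying property 1. Summing over the slots of each role gives a solution in which $y_{rc}>0$ whenever $u_r>0$ and $c\in H_r$.

The profile of this solution arises from the original one by averaging. By Lemma 4.1 and minimality, the two profiles are equal.

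Suppose that top roles $r,r'$ in one component have $u_r,u_{r'}>0$ and $\sigma_r/u_r>\sigma_{r'}/u_{r'}$. The interior roles of the path between them are mixed, so $y$ is positive along this path. Alternately subtract and add a small $\varepsilon$ along it. This moves $\varepsilon$ from $\sigma_r$ to $\sigma_{r'}$ and preserves (1), contradicting minimality by Lemma 2.1.

Property 2 now follows from Lemma 2.2, where we set $t_K=1$ if $u$ vanishes on the top roles of $K$. Finally, on a forest each $y_{rc}$ is a signed sum of values $s_c$ and $\sigma_r$. This gives property 3. ∎

### 4.2 Proximity of the top counts

We now show that the $k$ numbers $u_{c^-}$ determine the profile up to $k^{O(k)}$ possibilities. This is needed only for Theorem 1.3. Fix $R$ and $(u,y)$ as in Lemma 4.2.

Consider the subforest of $G_R$ on the types and mixed roles. Call one of its edges *thin* if $y_{rc}<(k+1)t_K$, where $K$ is the component of $G_R$ containing the edge. All edges at a top mixed role are thin, since their values sum to $t_K$.

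Delete the thin edges. A *cluster* is a remaining component that contains a type. A cluster $J$ is therefore a tree of types and lower mixed roles. Let $t_J$ be the level of the component of $G_R$ containing it, and put
$$\nu_J=\sum_{c\in J}u_{c^+},\qquad w_J=\sum_{c\in J}(s_c-u_{c^-})-\#\{\text{mixed roles in }J\}.$$

Add the equations (1) for the types of $J$ and subtract those for its mixed roles. This expresses $w_J-t_J\nu_J$ as a signed sum of the values of at most $2k-2$ thin edges. Hence
$$|w_J/t_J-\nu_J|\le 2k^2-2.\tag{2}$$
Call $J$ *large* if $\nu_J>2k^2$. In that case $0<w_J/t_J<2\nu_J$.

Partition $R$ into *parts*: one set $R_J=\{c^+:c\in J\}$ for each large cluster $J$, and singletons for all other roles. Choose a maximal chain $\emptyset=X_0\subset\dots\subset X_p=R$ of unions of parts that are tight for $u$. Call the sets $X_i\setminus X_{i-1}$ *layers*.

**Lemma 4.3.** *Let $A\ne A'$ be parts in the same layer. There is $\tilde u\in U_R$ with $\|\tilde u-u\|_\infty\le1$ such that $\tilde u(A)=u(A)-1$, $\tilde u(A')=u(A')+1$, and the sums over all other parts are unchanged.*

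*Proof.* Let the layer be $X_i\setminus X_{i-1}$. No tight union of parts $X$ contains $A'$ but not $A$, since $X_{i-1}\cup(X\cap X_i)$ would extend the chain.

Let $U'=\{x\in U_R:\|x-u\|_\infty\le1\}$. By Proposition 3.2, the aggregation of $U'$ along the parts is the M-convex set of the function $\rho'(X)=\max_{x\in U'}x(X)$ on unions of parts. Moreover, $\rho'(X)\ge u(X)+1$ whenever $X$ is not tight. The required vector of sums therefore satisfies all constraints of this aggregation. ∎

**Lemma 4.4.** *Let $J'$ be a large cluster, and let $Z$ be the layer containing $R_{J'}$. Then $o\notin Z$, and every large cluster $J$ with $R_J\subseteq Z$ satisfies*
$$\frac{t_J\nu_J}{\nu_J-1}>\frac{t_{J'}\nu_{J'}}{\nu_{J'}+1}.\tag{3}$$

*Proof.* Suppose not. Let $A=\{o\}$ if $o\in Z$, and otherwise let $A=R_J$ for a cluster violating (3); necessarily $J\ne J'$. Apply Lemma 4.3 with $A'=R_{J'}$. We extend $\tilde u$ to a solution.

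For each large cluster $L$, put $\tilde t_L=t_L\nu_L/\tilde u(R_L)$. Then $\tilde t_L\le2t_L$ and $|\tilde t_L-t_L|\nu_L\le\tilde t_L$. For each type $c\in L$, change the value on the edge $c^+c$ by
$$\delta_c=\tilde t_L\tilde u_{c^+}-t_Lu_{c^+}.$$
These changes sum to zero over $L$, and
$$\sum_{c\in L}|\delta_c|\le k\tilde t_L+|\tilde t_L-t_L|\nu_L\le2(k+1)t_L.$$

Restore the equations (1) at the types and mixed roles of $L$ by changing $y$ on the edges of the tree $L$. Up to sign, the change on an edge is the sum of the $\delta_c$ on one side of it. Its absolute value is therefore at most $(k+1)t_L$. No edge of $L$ is thin, so $y$ stays nonnegative.

We have $\tilde t_L=t_L$ unless $R_L\in\{A,A'\}$. If $A=R_J$, then $t_J<\tilde t_J\le\tilde t_{J'}<t_{J'}$. If $A=\{o\}$, then one top slot of load $0$ disappears, and $0<\tilde t_{J'}<t_{J'}$. In both cases all levels remain at most $1$, so we have a solution. By Lemmas 2.1 and 4.1, it contradicts minimality. ∎

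For a layer $Z$, let $\nu_Z$ and $w_Z$ be the sums of $\nu_J$ and $w_J$ over the large clusters with $R_J\subseteq Z$.

**Lemma 4.5.** *If $J$ is large and $R_J\subseteq Z$, then $|\nu_J-\nu_Zw_J/w_Z|\le4k^3$.*

*Proof.* Let $\mu$ be the maximum of $(\nu_L-1)/(\nu_Lt_L)$ over the large clusters $L$ of the layer. By (3), each of them satisfies $|\mu t_L-1|\le1/\nu_L$. Together with (2), this gives
$$|\mu w_L-\nu_L|\le\frac{w_L}{t_L}|\mu t_L-1|+\Big|\frac{w_L}{t_L}-\nu_L\Big|\le2k^2.$$
Summing over $L$ yields $|\mu w_Z-\nu_Z|\le2k^3$. Multiply this by $w_J/w_Z\le1$ and combine it with the bound for $L=J$. ∎

## 5 Tractability for Few Types of Divisible Goods

For a fixed pattern, the solutions with $n!\,y$ integral are described by an integer linear system in the $O(k)$ variables $u$ and $n!\,y$. The system has $2^{O(k)}$ constraints, each computable in polynomial time. We call it $\mathrm{IP}(R)$.

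### 5.1 Separable objectives

*Proof of Theorem 1.1.* By Theorem 3.1 and separability, we may treat each block on its own. Consider a block with divisible goods, and let $\psi(t)=\phi(\beta-1+t)-\phi(\beta)$. Interpolate $\psi$ linearly between consecutive rationals in $[0,1]$ with denominator at most $n$. The result is a function
$$\hat\psi(t)=\max_\ell(\alpha_\ell t+\gamma_\ell)\ge\psi(t)$$
with $O(n^2)$ rational pieces.

For every pattern $R$, add to $\mathrm{IP}(R)$ a variable $\eta_r$ for each top role $r$, with the constraints
$$\eta_r\ge\alpha_\ell\sigma_r+\gamma_\ell u_r\qquad(\forall\ell).$$
Require $n!\,D\,\eta_r$ to be an integer, where $D$ is a common denominator of all $\alpha_\ell$ and $\gamma_\ell$. Minimize $\sum_r\eta_r$. By Theorem 3.3, solving these programs for all patterns takes time $k^{O(k)}\cdot\mathrm{poly}$.

By Lemma 4.1, any feasible point gives an allocation of cost
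$$n\phi(\beta)+\sum_{r\text{ top},\,u_r>0}u_r\psi(\sigma_r/u_r)\le n\phi(\beta)+\sum_r\eta_r.$$
Conversely, Lemma 4.2 turns an optimal allocation into a feasible point for which equality holds, because $\hat\psi=\psi$ at all its levels. Hence the best point over all patterns gives an optimal allocation.

It remains to treat the three named criteria. Here $n$ again denotes the total number of agents. Values on $\mathcal G$ with strictly increasing slopes extend to a strictly convex function on $\mathbb R$. By Lemma 2.2, it suffices to give such values, of polynomial encoding length, so that a strictly better vector in $\mathcal G^n$ has a smaller sum. List $\mathcal G$ as $0=g_0<g_1<\cdots$. Consecutive gaps lie in $[n^{-2},1]$.

For inc-max take $\phi(g_j)=(n^2+1)^{-j}$, and for dec-min take $\phi(g_j)=(n^2+1)^j$. The base exceeds $n^2$, which gives increasing slopes. It also exceeds $n$, which gives the lexicographic order.

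For MNW and $g>0$, let $\phi(g)$ be a rational within $\varepsilon=(2n^2|E|)^{-n-3}$ of $-\ln g$. The ratio of two products of at most $n$ positive elements of $\mathcal G$ is a ratio of integers at most $(n^2|E|)^n$. So the logarithms of distinct products differ by at least $(n^2|E|)^{-n}>2n\varepsilon$. Consecutive slopes of $-\ln$ differ by at least $(n|E|)^{-2}>4n^2\varepsilon$. Thus the rounding preserves both the order of products and the increase of slopes.

Finally, put $\phi(0)=4n^2(1+\max_{g>0}|\phi(g)|)$. The slopes still increase, and a vector with fewer zeros always has a smaller sum. ∎

### 5.2 Arbitrary objectives

*Proof of Theorem 1.3.* For a block with divisible goods, enumerate the following data from Section 4.

1. The pattern $R$, the thin edges, the set of large clusters, and the chain $(X_i)$. There are $k^{O(k)}$ choices.
2. The value $u_{c^+}\le2k^2$ for every type $c$ outside the large clusters. There are $k^{O(k)}$ choices.
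3. The values $u_{c^-}$. The amount $s_c-u_{c^-}$ lies in at most $n$ top slots and $k-1$ lower mixed slots. So there are at most $(n+k)^k$ choices.
4. The values $\nu_J$ for the large clusters, within the range allowed by Lemma 4.5. There are $k^{O(k)}$ choices.

The range in step 4 is determined by steps 1–3. These steps give every $w_J$. They also give $u(Z)=\rho(X_i)-\rho(X_{i-1})$ for each layer $Z=X_i\setminus X_{i-1}$. If $Z$ contains some $R_J$, then $o\notin Z$ by Lemma 4.4. So $u$ is known on all remaining roles of $Z$, which determines $\nu_Z$. We discard choices in which a large cluster has $w_J\le0$.

For each component $K\ne\{o\}$, the data determine the sum $n_K$ of $u$ over its top roles. If $n_K>0$, they also determine its level, through
$$t_Kn_K=\sum_{c\in K}s_c-\sum_{r\in K\text{ lower}}u_r.$$
If $n_K=0$, put $t_K=1$. Add to $\mathrm{IP}(R)$ the linear equations that prescribe $u$ on the lower roles, the sums $n_K$, and $\sigma_r=t_Ku_r$ for the top roles of each $K$. The value $u_o$ is then fixed by $u(R)$, so all feasible points have the same profile. If the system is feasible, find a point by Theorem 3.3 and store the allocation given by Lemma 4.1.

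The stored allocations include the profile of every regular allocation of the block. For a block with $n_j$ agents and $k_j$ types, there are $k_j^{O(k_j)}n_j^{k_j}$ of them. A block without divisible goods needs only one.

Output all combinations of one stored allocation per block. Since $\sum_jk_j=k$, there are $k^{O(k)}n^k$ combinations. By Theorem 3.1, they include the profile of every $\Phi$-fair allocation. ∎

## 6 Hardness

### 6.1 A lower bound for every objective

We reduce through a problem that we call *Token Partition*. An instance consists of:

- a bipartite multigraph $(V_1,V_2;A)$ without isolated vertices;
- a nonempty set $P$ of tokens with positive integer weights $w_\tau$ and total weight $W$;
- integer demands $d_v\ge0$ with $d(V_1)=d(V_2)=W$;
- for each edge $e$, a nonempty family $\mathcal H_e$ of $h_e$-element subsets of $P$, where $\sum_eh_e=|P|$.

The question is whether there are sets $H_e\in\mathcal H_e$ that partition $P$ and satisfy $\sum_{e\ni v}w(H_e)=d_v$ at every vertex $v$. The families are listed explicitly, and numbers are written in unary.

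**Lemma 6.1.** *Consider a CNF formula with $L$ literal occurrences, at most three per clause and at most three per variable. In time $2^{O(L/\log L)}$ one can construct a list of Token Partition instances such that the formula is satisfiable if and only if one of them is a yes-instance. Each instance has size $2^{O(L^{2/3})}$ and satisfies $|A|+|P|=O(L/\log L)$.*

*Proof.* Assume $L\ge2$, and choose $r=2^b$ with $L^{1/3}\le r<2L^{1/3}$. Split the variables into at most $r$ nonempty groups of size at most $\lceil L/r\rceil$. Do the same with the clauses.

For each variable group and each clause group, cut their common occurrences into *words* of $b$ occurrences, allowing one shorter word. Each group is incident with at most
$$D=\big\lceil 3\lceil L/r\rceil/b\big\rceil+r=O(L^{2/3}/\log L)$$
words. The words are the edges of a bipartite multigraph on the groups. By König's edge-colouring theorem [15], we can give each word $\omega$ a position $p(\omega)\in\{0,\dots,D-1\}$ so that the words at any one group have distinct positions.

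Encode the truth assignments to the occurrences in a word injectively by digits in $[r]$. A choice of digits for the words at a group is *admissible* if the digits encode assignments and:

- for a variable group, all occurrences of each variable assign it the same value;
- for a clause group, every clause is satisfied.

The formula is satisfiable if and only if some choice of digits $(\xi_\omega)$ is admissible at every group.

Add one extra vertex to each side of the multigraph. Join each group by a *table edge* to the extra vertex on the opposite side. A token has a label $(p,\xi)\in\{0,\dots,D-1\}\times[r]$ and weight $\xi B^p$, where $B=2r+1$.

We create one instance for each multiset $P$ of labels whose size is three times the number of words. There are at most $rD$ words and $rD$ labels, so there are at most $2^{4rD}=2^{O(L/\log L)}$ multisets. The families and demands are as follows.

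- For a word $\omega$, the family consists of all singletons whose token has position $p(\omega)$.
- For the table edge of a group $g$, it consists of all sets with exactly one token of label $(p(\omega),r+1-\xi_\omega)$ for each word $\omega$ at $g$, and no other tokens, where $\xi$ is admissible at $g$.
- The demand of $g$ is $(r+1)\sum_{\omega\ni g}B^{p(\omega)}$. The extra vertices get the demands that make both sides sum to $W$.

Discard the instance if a family is empty or a demand is negative. The weights are at most $B^D$, and each family has at most $(3rD)^D$ members. This gives the stated bounds.

Suppose that the word edges at $g$ choose tokens with digits $\xi'_\omega$, and that the table edge chooses according to $\xi$. The weight at $g$ is
$$\sum_{\omega\ni g}(\xi'_\omega+r+1-\xi_\omega)B^{p(\omega)}.$$
All coefficients lie in $[0,B-1]$, so the demand is met exactly when $\xi'=\xi$ at $g$. Hence a yes-instance gives digits that are admissible everywhere.

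Conversely, given such digits, take two tokens $(p(\omega),r+1-\xi_\omega)$ and one token $(p(\omega),\xi_\omega)$ for each word. Give them to the two table edges and the word edge. This meets the demands at the groups. The demands at the extra vertices are then met as well, since each side receives total weight $W$. ∎

**Lemma 6.2.** *From a Token Partition instance one can construct in polynomial time an allocation instance with $k\le|A|+|P|$ and a profile $z^\circ$ such that:*

1. *$z^\circ$ is attainable if and only if the given instance is a yes-instance;*
2. *if $z^\circ$ is attainable, it is the profile of every minimal allocation and of every optimal egalitarian allocation.*

*Proof.* Put $q=2W+1$ and $\theta=2-1/q$. Create $2w_\tau$ divisible goods of type $\tau$ for each token $\tau$, and $2W$ divisible goods of type $e$ for each edge $e$. Create pools of indivisible goods of sizes
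$$|M_e|=|\mathcal H_e|-1,\qquad |M_v|=d_v\ \ (v\in V_1),\qquad |M_{v'}|=W\deg(v')-d_{v'}\ \ (v'\in V_2).$$
The agents are listed below, where $e=vv'$ with $v\in V_1$ and $v'\in V_2$.

| Agents | Number | Desired divisible types | Desired indivisible goods |
|---|---|---|---|
| agents of token $\tau$ | $w_\tau$ | $\tau$ | none |
| selector $(e,H)$ | one per $H\in\mathcal H_e$ | $e$ and all $\tau\in H$ | $M_e$ and one private good |
| set $X_e$ | $W$ | $e$ | $M_v$ and one private good each |
| set $Y_e$ | $W$ | $e$ | $M_{v'}$ |

Call the goods in the pools $M_e$ and $M_v$ with $v\in V_1$ *bonus goods*. Their number is $f=\sum_e(|\mathcal H_e|-1)+W$. Counting gives
$$n=f+q|A|,\qquad |E|=2n-|A|=2f+\theta(n-f).$$
Let $z^\circ$ have $f$ entries $2$ and $n-f$ entries $\theta$.

*Property 2.* At least $f$ agents have a private good, and only these agents desire bonus goods. In any allocation, choose a set $S$ of $f$ such agents that includes all holders of bonus goods. Then $z(S)\ge2f$, so Lemma 2.3 settles the claim for minimal allocations.

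If all utilities are at least $\theta$, the total forces $z(S)=2f$ and utility $\theta$ outside $S$. The agents in $S$ then hold only indivisible goods. Their utilities are integers greater than $1$, and so they all equal $2$. This settles the egalitarian case.

*Property 1.* Suppose that an allocation has profile $z^\circ$. The bonus goods must go to $f$ distinct agents. These agents receive no divisible goods, and everyone else has utility $\theta$. For each edge $e$, exactly one selector $(e,H_e)$ has no bonus good.

The agents of a token $\tau$ leave an amount $w_\tau/q>0$ of their type, so $\tau$ lies in some $H_e$. Since $\sum_eh_e=|P|$, the sets $H_e$ partition $P$.

Let $a_e$ be the number of bonus goods held by $X_e$, and $b_e$ the number of indivisible goods held by $Y_e$. Consider the selector $(e,H_e)$, the agents of the tokens in $H_e$, the set $Y_e$, and the agents in $X_e$ without a bonus good. The divisible goods they hold are exactly those of the types in $\{e\}\cup H_e$. Computing their total utility in two ways gives
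$$\Big(2-\frac1q\Big)\big(q+w(H_e)-a_e\big)=2W+2w(H_e)+(1+W-a_e)+b_e.\tag{4}$$
The right side is an integer, so $q$ divides $w(H_e)-a_e$. Both numbers lie in $[0,W]$, so $a_e=w(H_e)$. Then (4) gives $b_e=W-w(H_e)$. The sizes of the vertex pools now show that all demands are met.

Conversely, let $(H_e)$ solve the instance. For each edge $e=vv'$, distribute the indivisible goods as follows:

- give one good of $M_e$ to each selector of $e$ other than $(e,H_e)$;
- give $w(H_e)$ goods of $M_v$ to distinct agents of $X_e$;
- give $W-w(H_e)$ goods of $M_{v'}$ to distinct agents of $Y_e$.

This exhausts all pools. Give each token agent the amount $\theta$, and give the rest of the types in $H_e$ to the selector $(e,H_e)$. With her private good, she now has $1+w(H_e)/q\le\theta$.

Equation (4) holds for these values of $a_e$ and $b_e$. Hence the $2W$ goods of type $e$ exactly suffice to raise this selector, the set $Y_e$, and the remaining agents of $X_e$ to utility $\theta$. ∎

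*Proof of Theorem 1.2.* Under ETH, satisfiability of the formulas in Lemma 6.1 cannot be decided in time $2^{o(L)}$. This follows from the sparsification lemma [16] and the linear-size reduction to three occurrences per variable [17].

Suppose that an algorithm as in the theorem exists. Apply Lemma 6.2 to each instance from Lemma 6.1, run the algorithm, and compare the resulting profile with $z^\circ$. Since $k=O(L/\log L)$, this decides satisfiability in time
$$2^{O(L/\log L)}\cdot2^{o(L)}\cdot2^{O(L^{2/3})}=2^{o(L)},$$
a contradiction. ∎

### 6.2 A lower bound for non-separable objectives

*Proof of Theorem 1.4.* For each $j\in[k]$, create sets $A_j$ and $B_j$ of $m$ agents each. Create $m$ divisible goods desired by $A_j$, and $2m$ *shared* indivisible goods desired by $A_j\cup B_j$. Give each of these agents $k-j$ private indivisible goods.

Consider a minimal allocation, and let $b_j$ be the number of shared goods held by $A_j$. If $b_j>m$, some agent of $A_j$ has at least two of them and some agent of $B_j$ has none. Moving one contradicts minimality, so $b_j\le m$.

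The agents of $A_j$ can then be equalized, and so they are equal. Likewise, the counts within $B_j$ differ by at most one. After subtracting $k-j+1$, the utilities of $A_j\cup B_j$ are therefore
$$\underbrace{1,\dots,1}_{m-b_j},\ \underbrace{b_j/m,\dots,b_j/m}_{m},\ \underbrace{0,\dots,0}_{b_j}.\tag{5}$$
Comparison with $b_j=1$ excludes $b_j\in\{0,m\}$, by Lemma 2.1. So every minimal allocation has one of the profiles $z^b$ with $b\in[m-1]^k$, and all these profiles are attainable. In decreasing order, group $j$ occupies positions $2m(j-1)+1,\dots,2mj$.

Let $T_h(z)$ be the sum of the $h$ largest entries of $z$. This function is symmetric and convex. Fix $a\in[m-1]$. The first $m-a$ entries of (5) sum to at most $m-a$, with equality exactly when $b_j\le a$. The first $2m-a$ entries sum to at most $m$, with equality exactly when $b_j\ge a$. Both sums are multiples of $1/m$. Hence, for a suitable integer $\kappa_{j,a}$, the symmetric convex function
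$$\psi_{j,a}=m\,(T_{2mj-m-a}+T_{2mj-a})-\kappa_{j,a}$$
satisfies $\psi_{j,a}(z^b)=0$ if $b_j=a$, and $\psi_{j,a}(z^b)\le-1$ otherwise.

Let $Q(z)=\|z\|_2^2/(2|E|^2)$, which lies in $[0,1/2]$ on utility vectors. For $a\in[m-1]^k$, put $\Psi_a=\sum_j\psi_{j,a_j}$. Define the symmetric strictly convex functions
$$\Phi_*=Q+\max_a\Psi_a,\qquad \Phi_b=Q+\max_{a\ne b}\Psi_a.$$
Then $\Phi_b(z^b)<0\le\Phi_b(z^a)$ for $a\ne b$. Thus every $\Phi_b$-fair allocation has profile $z^b$.

Answer every query according to $\Phi_*$. At any point $z$, we have $\Phi_b(z)\ne\Phi_*(z)$ only if $b$ is the unique maximizer of $\Psi_a(z)$ over $a$. Each answer therefore rules out at most one $b$. After fewer than $(m-1)^k-1$ queries, two functions $\Phi_b$ remain consistent, and no output is correct for both.

For the second claim, take a graph on $[m-1]$ and $k\ge2$. Let
$$\Phi=Q+\max\{\psi_{j,a}+\psi_{j',a'}: j<j',\ a\text{ and }a'\text{ are equal or nonadjacent}\}.$$
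This formula has polynomial size and can be evaluated in polynomial time. We have $\Phi(z^b)<0$ exactly when $b_1,\dots,b_k$ form a $k$-clique. The claim follows because $k$-Clique is W[1]-hard and, under ETH, has no $f(k)m^{o(k)}$-time algorithm [18]. ∎

### 6.3 Two agents per divisible good

If every divisible good is private, the instance is equivalent to a purely indivisible one. The next case is already hard.

**Proposition 6.3.** *For any fixed symmetric strictly convex $\Phi$, finding a $\Phi$-fair allocation is NP-hard even if the indivisible goods are identical and each divisible good is desired by at most two agents.*

*Proof.* We reduce from Exact Cover by 3-Sets [19], with $3p$ elements and more than $p$ sets. The agents are the elements and the sets. Each element has three private divisible goods. Each incident element–set pair has one divisible good desired by those two agents. There are also $p$ indivisible goods, desired by all sets.

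Let $z^\circ$ have $4p$ entries $13/4$, with all other entries equal to $3$. In any allocation, choose $p$ sets that include all holders of indivisible goods. Every other set has utility at most $3$. So the chosen sets and the elements have total utility at least $13p$. By Lemma 2.3, it suffices to show that $z^\circ$ is attainable exactly when an exact cover exists.

Given an exact cover, let each of its sets take one indivisible good and pass $1/4$ to each of its elements. Let the sets keep the rest of the incidence goods. This attains $z^\circ$.

Conversely, under $z^\circ$ the unchosen sets have utility $3$ and keep all their incidence goods. Each element has utility $13/4$, so it lies in one of the $p$ chosen sets. These sets form an exact cover. ∎

## References

1. Y. Kawase, K. Nishimura, and H. Sumita. Fair allocation with binary valuations for mixed divisible and indivisible goods. arXiv:2306.05986, 2023. Later published as: Minimizing symmetric convex functions over (a) hybrid of continuous and discrete convex sets. *ICALP 2024*, 96:1–96:19, and *Mathematics of Operations Research*, 2026, doi:10.1287/moor.2024.0659.
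2. S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research*, 5:186–196, 1980.
3. A. Frank and K. Murota. Decreasing minimization on M-convex sets: algorithms and applications. *Mathematical Programming*, 195:1027–1068, 2022.
4. Z. Li, S. Liu, X. Lu, and B. Tao. Truthful fair mechanisms for allocating mixed divisible and indivisible goods. *IJCAI*, 2023.
5. S. Liu, X. Lu, M. Suzuki, and T. Walsh. Mixed fair division: a survey. *Journal of Artificial Intelligence Research*, 80:1373–1406, 2024.
6. T. T. Nguyen and K. Elbassioni. Maximizing $p$-mean social welfare in the high-multiplicity setting: few agent types and few item types. arXiv:2610.04417, 2026.
7. J. K. Lenstra, D. B. Shmoys, and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Mathematical Programming*, 46:259–271, 1990.
8. R. Kannan. Minkowski's convex body theorem and integer programming. *Mathematics of Operations Research*, 12:415–440, 1987.
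9. R. Bredereck, P. Faliszewski, R. Niedermeier, P. Skowron, and N. Talmon. Mixed integer programming with convex/concave constraints: fixed-parameter tractability and applications to multicovering and voting. arXiv:1709.02850, 2017.
10. M. Cygan, J. Pachocki, and A. Socała. The hardness of subgraph isomorphism. arXiv:1504.02876, 2015.
11. A. Socała. Tight lower bound for the channel assignment problem. arXiv:1407.7162, 2014.
12. A. W. Marshall, I. Olkin, and B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*. Springer, 2nd edition, 2011.
13. S. Fujishige. *Submodular Functions and Optimization*. Elsevier, 2nd edition, 2005.
14. K. Murota. *Discrete Convex Analysis*. SIAM, 2003.
15. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
16. R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences*, 63:512–530, 2001.
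17. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics*, 8:85–89, 1984.
18. J. Chen, X. Huang, I. A. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences*, 72:1346–1367, 2006.
19. M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
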